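\documentclass[11pt,a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\HS}{\mathrm{HS}}
\allowdisplaybreaks

\begin{document}
\title{Optimal Schatten Norm Estimates for Fermionic 2-Body Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the 2-body operator of any state $\Psi$ of $N$ fermions satisfies $\Vert\gamma_2^\Psi\Vert_p\le\max\{2\binom N2^{1/p},N\}$ for all $1\le p\le\infty$. For even $N$ this is optimal for every $p$, with Slater states extremal below an explicit critical exponent and Yang's pairing states above it. We also obtain the optimal bound for every $p$ when $N$ is odd and sufficiently large. The case $p=2$ replaces Christiansen's estimate $\sqrt5N$ by $\sqrt{2N(N-1)}$.

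A main ingredient is the trace estimate $\tr(\gamma_2^\Psi-2)_+\le\frac98\tr(\gamma_1^\Psi(1-\gamma_1^\Psi))$.
\end{abstract}

\section{Introduction}

Fix a separable Hilbert space $\h$ with orthonormal basis $(u_k)$, and let $c_k^*,c_k$ be the corresponding creation and annihilation operators, subject to the canonical anticommutation relations (CAR). The 1- and 2-body operators of a normalized $\Psi\in\bigwedge^N\h$ have the matrix elements
\begin{equation}
\langle u_k,\gamma_1^\Psi u_m\rangle=\langle\Psi,c_m^*c_k\Psi\rangle,\qquad
\langle u_k\otimes u_l,\gamma_2^\Psi(u_m\otimes u_n)\rangle=\langle\Psi,c_m^*c_n^*c_lc_k\Psi\rangle .
\end{equation}
They satisfy $0\le\gamma_1^\Psi\le1$, $\tr\gamma_1^\Psi=N$ and $\gamma_2^\Psi\ge0$. We ask how large the Schatten norms $\Vert\gamma_2^\Psi\Vert_p=(\tr(\gamma_2^\Psi)^p)^{1/p}$ can be.

The two endpoints are classical. For $p=1$ the norm equals $N(N-1)$, and for $p=\infty$ there is the bound of Yang \cite{Yang},
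\begin{equation}\label{eq:Yang}
\Vert\gamma_2^\Psi\Vert_\infty\le2\lfloor N/2\rfloor
\end{equation}
(see \cite[Proposition 3.1]{CLR} for a proof which includes odd $N$).

For intermediate $p$, two kinds of states compete. For a Slater state $u_1\wedge\cdots\wedge u_N$, the only non-zero eigenvalue of $\gamma_2^\Psi$ is $2$, with multiplicity $\binom N2$. For even $N$, Yang's pairing state $\Psi\propto(\sum_{j=1}^dc_{2j-1}^*c_{2j}^*)^{N/2}\Omega$, where $\Omega$ is the vacuum, gives an eigenvalue $N(1-\frac{N-2}{2d})$, which tends to $N$ as $d\to\infty$. This eigenvalue persists if a particle is added in an unused orbital. Consequently, if $\dim\h=\infty$,
\begin{equation}\label{eq:lower}
\sup_\Psi\Vert\gamma_2^\Psi\Vert_p\ge2\max\Big\{\tbinom N2^{1/p},\lfloor N/2\rfloor\Big\}.
\end{equation}

Carlen, Lieb and Reuvers conjectured that Slater states are the maximizers for $p=2$ \cite[Conjecture 2.5]{CLR}. Christiansen established the corresponding order of magnitude:

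\begin{thm*}[Christiansen \cite{Chr24}]
Every normalized $\Psi\in\bigwedge^N\h$ satisfies $\Vert\gamma_2^\Psi\Vert_2\le\sqrt5N$.
\end{thm*}

Together with \eqref{eq:Yang} this gives $\Vert\gamma_2^\Psi\Vert_p\le5^{1/p}N$ for $p\ge2$. Since then, Visconti \cite{Visconti} has obtained Hilbert-Schmidt bounds of the correct order for $k$-body operators, Christiansen \cite{Chr25} has refined \eqref{eq:Yang} in terms of the eigenvector, and Reuvers \cite{Reuvers} has approximated $\gamma_2^\Psi$ by a mixture of BCS pair condensates, with an error of order one in operator norm.

\subsection{Main Results}

Our main result is that the two examples above give the correct answer.

\begin{thm}\label{thm:main}
For every $N\ge2$, $1\le p\le\infty$ and normalized $\Psi\in\bigwedge^N\h$,
\begin{equation}\label{eq:main}
\Vert\gamma_2^\Psi\Vert_p\le\max\Big\{2\tbinom N2^{1/p},N\Big\}.
\end{equation}
Moreover, there is an absolute constant $N_0$ such that for odd $N\ge N_0$ the second entry of the maximum can be replaced by $N-1$. Hence \eqref{eq:lower} is an equality for every $p$ whenever $N$ is even or $N\ge N_0$.
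\end{thm}

For $N\ge3$ the two entries in \eqref{eq:main} coincide at
\begin{equation}
p_N=1+\frac{\log(N-1)}{\log(N/2)}\in(2,3).
\end{equation}
This exponent already appears in \cite[Section 3]{CLR}, where the maximization is carried out among pairing states. For $1<p<p_N$ we also show that Slater states are the only maximizers. For $p\ge p_N$ the theorem says that Yang's bound $N$ remains valid for the $p$-norm. Thus $\Vert\gamma_2^\Psi\Vert_3\le N$ always, and as $p_N\to2$, any fixed $p>2$ will do once $N$ is large.

Equivalently, the R\'enyi entropies of $\overline\gamma_2=\gamma_2^\Psi/(N(N-1))$ satisfy
\begin{equation}
\frac1{1-p}\log\tr\overline\gamma_2^{\,p}\ge\min\Big\{\log\tbinom N2,\ \frac p{p-1}\log(N-1)\Big\},\qquad p>1.
\end{equation}
The special cases $p\to1$ and $p=2$ are Conjectures 2.4 and 2.5 of \cite{CLR}.

We have not computed $N_0$. Equality in \eqref{eq:lower} is left open for the finitely many odd $N$ with $5\le N<N_0$, in the range $p_N<p<\infty$. There the upper and lower bounds differ by at most $1$.

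\subsubsection*{Eigenvalues Above the Slater Value}

To reach exponents $p>2$ one has to control the eigenvalues of $\gamma_2^\Psi$ which exceed $2$. We deduce \eqref{eq:main} from the following inequality, in which $x_+=\max\{x,0\}$.

\begin{thm}\label{thm:HS}
For every $N\ge2$ and normalized $\Psi\in\bigwedge^N\h$,
\[
\Vert\gamma_2^\Psi\Vert_2^2+\tr\big(\gamma_2^\Psi(\gamma_2^\Psi-2)_+\big)\le2N(N-1).
\]
\end{thm}

This is saturated both by Slater states and, as $d\to\infty$, by pairing states. Its proof rests on a refined form of our last result.

\begin{thm}\label{thm:trace}
For every $N\ge2$ and normalized $\Psi\in\bigwedge^N\h$,
\[
\tr(\gamma_2^\Psi-2)_+\le\frac98\tr\big(\gamma_1^\Psi(1-\gamma_1^\Psi)\big).
\]
\end{thm}

For comparison, the estimate on the truncated 2-body operator in \cite[Theorem 2]{Chr24} bounds the Hilbert-Schmidt norm of $(\gamma_2^\Psi-2)_+$ by $(5N\tr\gamma_1^\Psi(1-\gamma_1^\Psi))^{1/2}$. Pairing states show that no constant below $1$ is possible in Theorem \ref{thm:trace}. We do not know whether $\frac98$ can be lowered.

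\section{Proof of the Theorems}

The operators $\gamma_1^\Psi$ and $\gamma_2^\Psi$ depend continuously on $\Psi$ in trace norm, so it suffices to prove the inequalities for $\dim\h<\infty$. For $N=2$ the operator $\frac12\gamma_2^\Psi$ is a rank one projection and all claims are trivial, so let $N\ge3$. We write $\langle\,\cdot\,\rangle$ for the expectation in $\Psi$, and
\[
\gamma=\gamma_1^\Psi,\qquad\Gamma=\tfrac12\gamma_2^\Psi,\qquad G=\tfrac12(\gamma\otimes1+1\otimes\gamma),\qquad t=\tr\gamma(1-\gamma).
\]
The eigenvalues of $\Gamma$ are denoted by $\lambda_1\ge\lambda_2\ge\cdots$, and their sum is $\binom N2$.

Let $u_k\wedge u_l=(u_k\otimes u_l-u_l\otimes u_k)/\sqrt2$. For a vector $\phi$ in $\bigwedge^2\h$ and an operator $A$ on this space we put $\phi_{kl}=\langle u_k\wedge u_l,\phi\rangle$ and $A_{kl,mn}=\langle u_k\wedge u_l,A(u_m\wedge u_n)\rangle$. We extend $A$ by zero to $\h\otimes\h$. Sums over indices are unrestricted. Define
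\[
B_\phi=\frac12\sum_{k,l}\overline{\phi_{kl}}\,c_lc_k,\qquad L(A)_{km}=\sum_lA_{kl,ml}.
\]
Then $\langle\phi,\Gamma\phi\rangle=\Vert B_\phi\Psi\Vert^2$. The map $L$ is twice the partial trace, so it preserves positivity, and
\[
\tr(xL(A))=2\tr(A(x\otimes1)),\qquad\tr(\gamma L(A))=2\tr(AG),\qquad L(\Gamma)=(N-1)\gamma .
\]
The CAR give
\begin{equation}\label{eq:comm}
[B_\phi,c_k^*]=\sum_l\overline{\phi_{kl}}\,c_l,\qquad
[B_\phi,B_\psi^*]=\langle\phi,\psi\rangle-\sum_{k,k',l}\overline{\phi_{kl}}\,\psi_{k'l}\,c_{k'}^*c_k .
\end{equation}

Following \cite{Chr24}, we associate cubic operators to a self-adjoint $A$ on $\bigwedge^2\h$:
\[
T_n=\sum_mc_m^*B_{nm},\qquad B_{nm}=B_{A(u_n\wedge u_m)}=\frac12\sum_{k,l}A_{nm,kl}\,c_lc_k .
\]
They satisfy $\langle c_j^*T_n\rangle=L(A\Gamma)_{nj}$ and $\langle\{T_n,c_j^*\}\rangle=\sum_{m,l}A_{nm,jl}\gamma_{lm}$. Let $x,y$ be self-adjoint operators on $\h$. Expanding the non-negative quantities $\sum_n\Vert(T_n-\sum_jx_{nj}c_j)\Psi\Vert^2$ and $\sum_n\Vert(T_n^*+\sum_j\overline{y_{nj}}c_j^*)\Psi\Vert^2$, we find
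\begin{align}
\sum_n\Vert T_n\Psi\Vert^2&\ge2\re\tr(xL(A\Gamma))-\tr(x^2\gamma),\label{eq:testx}\\
\sum_n\Vert T_n^*\Psi\Vert^2&\ge2\re\tr(yL(A\Gamma))-4\tr(A(y\otimes\gamma))-\tr(y^2(1-\gamma)).\label{eq:testy}
\end{align}
We will combine these with two upper bounds. The first handles the eigenvalues $\lambda_i\le1$ and leaves a remainder proportional to $t$. The second shows that this remainder is large enough to handle the eigenvalues $\lambda_i>1$.

\begin{prop}\label{prop:first}
For self-adjoint $A$ we have
\begin{equation}\label{eq:first}
\sum_n\Vert T_n\Psi\Vert^2\le2\tr(A^2\Gamma)+2(N-2)\tr(A^2G).
\end{equation}
Furthermore, on $\bigwedge^2\h$,
\begin{equation}\label{eq:YangG}
2\Gamma+(N-2)G\le N .
\end{equation}
\end{prop}

Inequality \eqref{eq:YangG} is \cite[Proposition 4]{Chr25}. We include it since the same computation yields it.

\medskip\noindent\textbf{Proof:} Let $r\ge2$ and $\Xi=\sum_{k<l}(u_k\wedge u_l)\otimes\Xi_{kl}$ with $\Xi_{kl}=-\Xi_{lk}\in\bigwedge^r\h$. Let $F_{ij}$ exchange the factors $i$ and $j$ of $\h^{\otimes(r+2)}$, and set $K=\sum_{i\le2<j}F_{ij}$. Put
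\begin{align*}
e_0&=\Vert\Xi\Vert^2=\frac12\sum_{k,l}\Vert\Xi_{kl}\Vert^2,\qquad
e_1=\langle\Xi,K\Xi\rangle=\sum_{k,k',l}\langle c_{k'}\Xi_{kl},c_k\Xi_{k'l}\rangle,\\
e_2&=\binom r2\langle\Xi,F_{13}F_{24}\Xi\rangle=\frac14\sum_{k,l,k',l'}\langle c_{l'}c_{k'}\Xi_{kl},c_lc_k\Xi_{k'l'}\rangle .
\end{align*}
Since $F_{13}F_{14}=F_{14}F_{34}$ and $F_{13}F_{23}=F_{23}F_{12}$, the antisymmetry of $\Xi$ in each group of variables gives
\[
\langle\Xi,K^2\Xi\rangle=2r\langle\Xi,F_{13}K\Xi\rangle=2re_0-re_1+4e_2 .
\]
We use two standard facts \cite{FH}. By Pieri's rule, $\bigwedge^2\h\otimes\bigwedge^r\h$ contains only the Young diagrams with column lengths $(r+2-j,j)$, $j=0,1,2$. By Frobenius' formula, the sum of all transpositions acts on such a component as the sum of the contents of the diagram, which is $j-\binom{r+2-j}2-\binom j2$. On our space the sum of all transpositions is $K-1-\binom r2$, so the possible eigenvalues of $K$ are $-2r$, $2-r$ and $2$. At these three points
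\[
-4(r-1)\le K^2+rK-2r\le2r-(r-2)K,
\]
and therefore
\begin{equation}\label{eq:e2}
-4(r-1)e_0\le4e_2\le2re_0-(r-2)e_1 .
\end{equation}
For $\Xi=\phi\otimes\Psi$ we have $r=N$, $e_1=2\langle\phi,G\phi\rangle$ and $e_2=\langle\phi,\Gamma\phi\rangle$, so the upper bound in \eqref{eq:e2} is \eqref{eq:YangG}.

Next, the CAR give
\begin{equation}\label{eq:TT}
T_n^*T_n=\sum_mB_{nm}^*B_{nm}-\sum_{m,m'}c_m^*B_{nm'}^*B_{nm}c_{m'} .
\end{equation}
Summed over $n$, the first sum has expectation $2\tr(A^2\Gamma)$. The expectation of the second sum is the quantity $e_2$ for $\Xi_{kl}=\sum_m\overline{A_{nm,kl}}\,c_m\Psi$ and $r=N-1$. The corresponding values of $e_0$ add up to
\[
\sum_{n,m,m'}(A^2)_{nm,nm'}\langle c_m^*c_{m'}\rangle=2\tr(A^2G),
\]
so the lower bound in \eqref{eq:e2} proves \eqref{eq:first}. \hfill$\square$

\medskip
Now take $A=\Gamma$ and $x=\frac12(N+(N-2)\gamma)$ in \eqref{eq:testx} and \eqref{eq:first}. The terms containing $G$ cancel, which leaves $2\tr(\Gamma^2(N-\Gamma))\le\tr(x^2\gamma)$. By convexity,
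\[
x^2\le(N-1)^2-\kappa(1-\gamma),\qquad\kappa:=(N-1)^2-\frac{N^2}4=\frac{(N-2)(3N-2)}4 .
\]
We conclude that
\begin{equation}\label{eq:cubic}
\tr\big(\Gamma^2(N-\Gamma)\big)+\frac\kappa2\,t\le(N-1)\binom N2 .
\end{equation}

The second upper bound uses the cancellation of the leading terms in $\{T_n^*,T_n\}$. This idea goes back to Bell \cite{Bell}, appears as a representability condition in \cite{Erdahl}, and is the basis of \cite{Chr24}. The additional observation here is that for $A\ge0$ the remaining quartic term can be regrouped as a \emph{negative} sum of squares of 1-body operators.

\begin{prop}\label{prop:second}
For $A\ge0$ and self-adjoint $x,y$ we have
\begin{align}
&2\re\tr\big((x+y)L(A\Gamma)\big)-4\tr(A(y\otimes\gamma))-\tr\big(x^2\gamma+y^2(1-\gamma)\big)\notag\\
&\qquad\le2\tr\big(A^2(\Gamma+G)\big)-4\tr(AGAG)+2\tr\big(A(L(A)\otimes\gamma)\big).\label{eq:second}
\end{align}
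\end{prop}

\noindent\textbf{Proof:} By \eqref{eq:testx} and \eqref{eq:testy} it is enough to bound $\sum_n\langle\{T_n^*,T_n\}\rangle$ by the right-hand side. From \eqref{eq:TT},
\[
\{T_n^*,T_n\}=\sum_mB_{nm}^*B_{nm}+\sum_{m,m'}c_m^*[B_{nm},B_{nm'}^*]c_{m'} .
\]
Insert \eqref{eq:comm} and use $-c_m^*c_{k'}^*c_kc_{m'}=\delta_{k'm'}c_m^*c_k-c_m^*c_{m'}c_{k'}^*c_k$. This gives
\[
\sum_n\langle\{T_n^*,T_n\}\rangle=2\tr\big(A^2(\Gamma+G)\big)+Y_1-Y_2,
\]
where, with summation over all indices,
\[
Y_1=\sum A_{nm,kl}\,\overline{A_{nm',m'l}}\,\gamma_{km},\qquad
Y_2=\sum A_{nm,kl}\,\overline{A_{nm',k'l}}\,\langle c_m^*c_{m'}c_{k'}^*c_k\rangle .
\]
As $\sum_{m'}\overline{A_{nm',m'l}}=-L(A)_{ln}$, we have $Y_1=2\tr(A(L(A)\otimes\gamma))$. To estimate $Y_2$, write $A=\sum_i|\phi^i\rangle\langle\phi^i|$ and
\[
O_{ij}=\sum_{k,k',l}\overline{\phi^i_{kl}}\,\phi^j_{k'l}\,c_{k'}^*c_k,\qquad\text{so that}\qquad\langle O_{ij}\rangle=2\langle\phi^i,G\phi^j\rangle .
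\]
Then $Y_2=\sum_{i,j}\langle O_{ij}^*O_{ij}\rangle\ge\sum_{i,j}|\langle O_{ij}\rangle|^2=4\tr(AGAG)$. \hfill$\square$

\subsubsection*{Proof of Theorem \ref{thm:trace}}

For $0\le\lambda\le1$ let $f(\lambda)=0$, and for $1<\lambda\le N/2$ let
\[
f(\lambda)=\frac{\lambda-1}{D(\lambda)},\qquad D(\lambda)=\max_{v\ge2/N}\,(1+v-2\lambda v^2).
\]
Then
\begin{equation}\label{eq:D}
0<1-\frac2N\le D(\lambda)\le1+\frac1{8\lambda}\le\frac98,
\end{equation}
so Theorem \ref{thm:trace} is contained in the following statement.

\begin{prop}\label{prop:large}
We have $\tr f(\Gamma)\le t/2$.
\end{prop}

\noindent\textbf{Proof:} Let $\phi_i$ be orthonormal eigenvectors for the eigenvalues $\lambda_i>1$, and put $g_i=\langle\phi_i,G\phi_i\rangle\in[0,1]$. For weights $w_i\ge0$ we apply \eqref{eq:second} with
\[
A=\sum_{\lambda_i>1}w_i|\phi_i\rangle\langle\phi_i|,\qquad a=L(A),\qquad x=a+1-\gamma,\qquad y=\gamma .
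\]
(Without the term $a$, this is the splitting used for the truncated operator in \cite{Chr24}.) Since $A\Gamma\ge A$ we have $L(A\Gamma)\ge a$. Using also $2\gamma\otimes\gamma\le\gamma^2\otimes1+1\otimes\gamma^2$ and $\gamma\le1$, we obtain
\begin{align*}
2\tr\big((x+y)L(A\Gamma)\big)&\ge2\tr a^2+4\tr(A\Gamma),\\
4\tr(A(y\otimes\gamma))&\le2\tr(a\gamma^2),\\
\tr\big(x^2\gamma+y^2(1-\gamma)\big)&\le\tr a^2+2\tr\big(a\gamma(1-\gamma)\big)+t .
\end{align*}
The left-hand side of \eqref{eq:second} is therefore at least $\tr a^2+4\tr(A(\Gamma-G))-t$. On the right-hand side, $2\tr(A(a\otimes\gamma))\le\tr a^2$ and $\tr(AGAG)\ge\sum_iw_i^2g_i^2$. The terms $\tr a^2$ cancel, and so
\[
\sum_{\lambda_i>1}\Big(2w_i(\lambda_i-g_i)-w_i^2(\lambda_i+g_i-2g_i^2)\Big)\le\frac t2 .
\]
Choose $w_i=(\lambda_i-g_i)/(\lambda_i+g_i-2g_i^2)>0$. The $i$-th term then equals
\[
\frac{(\lambda_i-g_i)^2}{\lambda_i+g_i-2g_i^2}=\frac{\lambda_i-1}{1+v_i-2\lambda_iv_i^2},\qquad v_i=\frac{1-g_i}{\lambda_i-g_i}.
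\]
By \eqref{eq:YangG} we have $v_i\ge2/N$, so this term is at least $f(\lambda_i)$. \hfill$\square$

\subsubsection*{Proof of Theorem \ref{thm:HS}}

Proposition \ref{prop:large} and \eqref{eq:cubic} combine to give
\begin{equation}\label{eq:F}
\tr F(\Gamma)\le\binom N2,\qquad F(\lambda):=\frac{\lambda^2(N-\lambda)+\kappa f(\lambda)}{N-1}.
\end{equation}
Theorem \ref{thm:HS} is the same inequality with $\lambda^2+\lambda(\lambda-1)_+$ in place of $F(\lambda)$. Clearly $F(\lambda)\ge\lambda^2$ on $[0,1]$, which settles the case $\lambda_1\le1$. By \eqref{eq:Yang} this includes $N=3$. For $1<\lambda\le N/2$ we have the identity
\begin{equation}\label{eq:Fdiff}
F(\lambda)-\lambda(2\lambda-1)=\frac{\lambda(\lambda-1)}{N-1}\Big(\frac\kappa{\lambda D(\lambda)}-(\lambda+N-1)\Big).
\end{equation}

\emph{The case $N\ge5$.} It suffices to show that $\lambda(\lambda+N-1)D(\lambda)\le\kappa$. If $\lambda\le N/8$, the left-hand side is at most $\frac N8\cdot\frac{3N-2}2\cdot\frac98\le\kappa$. If $\lambda\ge N/8$, the maximum defining $D$ is attained at $v=2/N$, and the left-hand side equals
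\[
\lambda(\lambda+N-1)\Big(1+\frac2N-\frac{8\lambda}{N^2}\Big).
\]
This expression is log-concave on $(0,N/2]$ and takes the value $\kappa$ at $N/2$. Its logarithmic derivative at $N/2$ is
\[
\frac2N+\frac2{3N-2}-\frac8{N(N-2)},
\]
which is positive for $N\ge5$. Hence the expression is increasing on $(0,N/2]$ and bounded by $\kappa$.

\emph{The case $N=4$.} We first show that $\lambda_1+\lambda_2\le2$ by means of Takagi's factorization, which is used for a similar purpose in \cite{FGP}. The form
\[
\beta(\phi,\psi)=\langle\Psi,B_\phi^*B_\psi^*\Omega\rangle=\langle B_\phi\Psi,\psi\rangle
\]
is bilinear and symmetric, so there is an orthonormal basis $(\phi_i)$ of $\bigwedge^2\h$ with $\beta(\phi_i,\phi_j)=s_i\delta_{ij}$ and $s_1\ge s_2\ge\cdots\ge0$. Then $B_{\phi_i}\Psi=s_i\phi_i$, whence $\lambda_i=s_i^2$. Put $\psi_\pm=\sqrt{s_1}\,\phi_1\pm\mathrm i\sqrt{s_2}\,\phi_2$. Since $[B_\psi,B_\psi^*]\le\Vert\psi\Vert^2$ by \eqref{eq:comm},
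\[
(\lambda_1+\lambda_2)^2=\beta(\psi_+,\psi_-)^2\le\Vert B_{\psi_+}^*\psi_-\Vert^2\le\Vert\psi_+\Vert^2\Vert\psi_-\Vert^2+|\langle\psi_+,\psi_-\rangle|^2=2(\lambda_1+\lambda_2).
\]
We may thus write $\lambda_1=2-\Delta$ with $0\le\Delta<1$ and $\lambda_2\le\Delta$. Here $\kappa=5$ and $f(\lambda_1)=2(1-\Delta)/(1+\Delta)$, so \eqref{eq:F} yields
\begin{align*}
(4-\Delta)\sum_{i\ge2}\lambda_i^2&\le18-\lambda_1^2(4-\lambda_1)-5f(\lambda_1)=\Delta\Big(4+2\Delta-\Delta^2+\frac{20}{1+\Delta}\Big)\\
&\le\Delta(24-8\Delta-\Delta^2)\le\Delta(4-\Delta)(7-2\Delta).
\end{align*}
In the last line we used $(1+\Delta)^{-1}\le1-\Delta/2$ and then $(1-\Delta)(4-3\Delta)\ge0$. It follows that $\sum_{i\ge2}\lambda_i^2\le\Delta(7-2\Delta)=6-\lambda_1(2\lambda_1-1)$, which is the claim. \hfill$\square$

\subsubsection*{Proof of Theorem \ref{thm:main}: The General Bound}

By definition $(N/2)^{p_N-1}=N-1$. The convex function $\lambda^{p_N-1}$ therefore agrees with $2\lambda-1$ at $\lambda=1$ and at $\lambda=N/2$, and it follows that
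\[
\lambda^{p_N}\le\lambda^2+\lambda(\lambda-1)_+,\qquad0\le\lambda\le N/2 .
\]
By Theorem \ref{thm:HS}, $\tr\Gamma^{p_N}\le\binom N2=(N/2)^{p_N}$. For $p\ge p_N$ this gives
\[
\tr\Gamma^p\le\lambda_1^{p-p_N}\tr\Gamma^{p_N}\le(N/2)^p .
\]
For $1\le p\le p_N$ it gives $\tr\Gamma^p\le\binom N2$, since $p\mapsto\tr\Gamma^p$ is convex and $\tr\Gamma=\binom N2$. This proves \eqref{eq:main}.

Suppose that equality holds for some $1<p<p_N$, with $\h$ of any dimension. The convexity in $p$ is strict unless $\Gamma$ is a projection, so $\Gamma$ is a projection. Then \eqref{eq:cubic} forces $t=0$, which means that $\Psi$ is a Slater state. \hfill$\square$

\subsubsection*{Proof of Theorem \ref{thm:main}: Odd Particle Numbers}

Here we need to know that the rest of $\Gamma$ is small when one eigenvalue is nearly maximal. We allow vectors $\Psi\in(\bigwedge^N\h)\otimes\mathcal K$, where $\mathcal K$ is an auxiliary space on which the $c_k$ act trivially, and define $\gamma$ and $\Gamma$ by the same expectations as before. For normalized $\Psi$, Propositions \ref{prop:first} and \ref{prop:second} hold in this setting with unchanged proofs. The letter $C$ denotes absolute constants.

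\begin{prop}\label{prop:stability}
Let $N\ge4$ and $\Psi\in(\bigwedge^N\h)\otimes\mathcal K$ with $\Vert\Psi\Vert\le1$. For a unit vector $\phi\in\bigwedge^2\h$ put $P=|\phi\rangle\langle\phi|$, $Q=1-P$ and $\varepsilon=\frac N2\Vert\Psi\Vert^2-\Vert B_\phi\Psi\Vert^2$. Then
\[
\Vert\gamma\Vert_2^2\le10\varepsilon,\qquad\Vert Q\Gamma Q\Vert_2\le CN^{1/3}(\varepsilon+\sqrt\varepsilon).
\]
\end{prop}

\noindent\textbf{Proof:} Both bounds are preserved when $\Psi$ is multiplied by a number in $[0,1]$, so assume $\Vert\Psi\Vert=1$. Let $\lambda=\langle\phi,\Gamma\phi\rangle=N/2-\varepsilon$ and $g=\langle\phi,G\phi\rangle$. By \eqref{eq:YangG}, $g\le4\varepsilon/N\le\varepsilon$. Since $L(P)$ is the 1-body operator of $\phi$, we have $0\le L(P)\le1$ and $\Vert L(P)\Vert_2\le\sqrt2$.

With $A=P$, $x=1-\gamma$ and $y=\gamma$, inequality \eqref{eq:second} implies $4\lambda-4g-t\le2\lambda+4g$. Hence $\Vert\gamma\Vert_2^2=N-t\le2\varepsilon+8g\le10\varepsilon$. In particular $\varepsilon>0$.

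Let $R=Q\Gamma Q$ and assume $\rho:=\Vert R\Vert_2>0$. For $0<\tau\le1$ we now take $A=P+\tau R/\rho$, $x=1$ and $y=0$. The left-hand side of \eqref{eq:second} equals $4\lambda+4\tau\rho-N$, while
\[
\tr\big(A^2(\Gamma+G)\big)\le\lambda+\tau\rho+g+\tau\Vert\gamma\Vert_2 .
\]
From $R\le2\Gamma+2P\Gamma P\le2\Gamma+NP$ we get $L(A)\le(1+\theta)L(P)+2\theta\gamma$ with $\theta=N\tau/\rho$. Therefore
\[
\tr\big(A(L(A)\otimes\gamma)\big)\le(1+3\theta)g+\tau\big(\sqrt2(1+\theta)+2\theta\Vert\gamma\Vert_2\big)\Vert\gamma\Vert_2 .
\]
Inserting these bounds in \eqref{eq:second} and dividing by $2\tau$, we arrive at
\[
\rho\le C\Big(\frac\varepsilon\tau+\sqrt\varepsilon+\frac{\varepsilon+N\tau(\varepsilon+\sqrt\varepsilon)}\rho\Big).
\]
For $\tau=N^{-1/3}\min\{1,\sqrt\varepsilon\}$ this gives $\rho\le CN^{1/3}(\varepsilon+\sqrt\varepsilon)+CN^{2/3}\varepsilon/\rho$, and the claim follows. \hfill$\square$

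\medskip
For a normalized state with odd $N$ the quantity $\varepsilon$ is at least $\frac12$. We remove this offset by separating the unpaired particle from the others.

\begin{prop}\label{prop:odd}
Let $N=2\nu+1\ge5$, let $\Psi\in\bigwedge^N\h$ be normalized, and suppose that $\lambda_1=\nu-\Delta$ with $\Delta\le2$. Then $\sum_{i\ge2}\lambda_i^2\le CN^{2/3}\Delta$.
\end{prop}

\noindent\textbf{Proof:} Let $\phi$ be a normalized eigenvector for $\lambda_1$. We may assume that $\dim\h$ is even and, by the canonical form of antisymmetric 2-tensors \cite{Yang}, that
\[
B_\phi=\sum_j\sigma_jb_j,\qquad b_j=c_{2j}c_{2j-1},\qquad\sigma_j\ge0,\qquad\sum_j\sigma_j^2=1 .
\]
We call $\{2j-1,2j\}$ a level, and a Slater state formed from the $u_k$ a configuration. The operator $\mathcal P=\sum_jb_j^*b_j$ counts the fully occupied levels, so its eigenvalues on $\bigwedge^N\h$ are integers at most $\nu$. It commutes with $B_\phi^*B_\phi$, and $B_\phi^*B_\phi\le\mathcal P$ by the Cauchy-Schwarz inequality, as in the proof of \cite[Proposition 3.1]{CLR}.

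Write $\Psi=\Psi'+\Psi''$, where $\Psi'$ is the component with $\mathcal P=\nu$. Then
\[
\Delta=\big(\nu\Vert\Psi'\Vert^2-\Vert B_\phi\Psi'\Vert^2\big)+\big(\nu\Vert\Psi''\Vert^2-\Vert B_\phi\Psi''\Vert^2\big).
\]
The first term is non-negative and the second is at least $\Vert\Psi''\Vert^2$. Thus Proposition \ref{prop:stability} applies to $\Psi''$ with $\varepsilon\le\frac32\Delta$.

Every configuration in $\Psi'$ has exactly one unpaired particle, so $\Psi'=\sum_kc_k^*\Theta_k$, where the configurations in $\Theta_k$ consist of $\nu$ full levels, none of which contains $k$. Let
\[
\Theta=\sum_k\Theta_k\otimes u_k\in\Big(\bigwedge\nolimits^{N-1}\h\Big)\otimes\h .
\]
Then $\Vert\Theta\Vert=\Vert\Psi'\Vert$. Moreover $B_\phi\Psi'=\sum_kc_k^*B_\phi\Theta_k$ is an orthogonal sum, so $\Vert B_\phi\Theta\Vert=\Vert B_\phi\Psi'\Vert$. Hence Proposition \ref{prop:stability}, for $N-1$ particles, applies to $\Theta$ with $\varepsilon\le\Delta$.

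For arbitrary $\psi\in\bigwedge^2\h$, \eqref{eq:comm} gives
\[
B_\psi\Psi'=\sum_kc_k^*B_\psi\Theta_k+\sum_l\Big(\sum_k\overline{\psi_{kl}}\,c_l\Theta_k\Big).
\]
A configuration in $c_k^*B_\psi\Theta_k$ has at most three unpaired particles, one of which is $k$. Each configuration therefore occurs in at most three terms of the first sum. In the $l$-th term of the second sum the only unpaired particle is the partner of $l$, so these terms are orthogonal. Consequently
\[
\Vert B_\psi\Psi'\Vert^2\le6\Vert B_\psi\Theta\Vert^2+2\sum_l\Big\Vert\sum_k\overline{\psi_{kl}}\,c_l\Theta_k\Big\Vert^2=6\Vert B_\psi\Theta\Vert^2+4\langle\psi,M\psi\rangle,
\]
where $M=\sum_lM_l\otimes|u_l\rangle\langle u_l|$ and $(M_l)_{kk'}=\langle c_l\Theta_{k'},c_l\Theta_k\rangle$. Indicating the underlying vector by a superscript, we have $M_l\ge0$ and $\tr M_l=\gamma^\Theta_{ll}$, so $\Vert M\Vert_2^2\le\Vert\gamma^\Theta\Vert_2^2\le10\Delta$.

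Altogether $0\le\Gamma\le2\Gamma^{\Psi''}+12\Gamma^\Theta+8M$ as forms on $\bigwedge^2\h$. The Hilbert-Schmidt norm is monotone on non-negative operators, so Proposition \ref{prop:stability} and $\Delta\le2$ yield $\Vert Q\Gamma Q\Vert_2\le CN^{1/3}\sqrt\Delta$. \hfill$\square$

\medskip
To complete the proof of Theorem \ref{thm:main}, let $N=2\nu+1\ge7$ and define $q\in(2,3)$ by $\nu^{q-1}=N$, so that $\nu^q=\binom N2$. Since $\lambda_1\le\nu$, the argument given for \eqref{eq:main} reduces the claim for all $p$ to the single inequality $\tr\Gamma^q\le\nu^q$.

Suppose first that $\lambda_1\le\nu-2$. For $1<\lambda\le\nu-2$ we have $8\lambda+1\le4N-19$, so by \eqref{eq:D}
\[
\frac1{N-1}\Big(\frac\kappa{\lambda D(\lambda)}-(\lambda+N-1)\Big)\ge\frac{3N-2}{2(N-1)}\Big(\frac{4N-8}{4N-19}-1\Big)\ge\frac4{N-3}.
\]
By \eqref{eq:Fdiff} and the convexity of $\lambda^{q-1}$ on $[1,\nu]$ it follows that
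\[
F(\lambda)\ge\lambda\Big(1+\frac{N-1}{\nu-1}(\lambda-1)\Big)\ge\lambda^q .
\]
As also $F(\lambda)\ge\lambda^q$ on $[0,1]$, the claim follows from \eqref{eq:F}.

Otherwise $\lambda_1=\nu-\Delta$ with $0\le\Delta<2$, and then $\lambda_1^q\le\nu^{q-1}\lambda_1=\nu^q-N\Delta$. Since $\lambda_2^{q-2}\le\nu^{q-2}=N/\nu\le3$, Proposition \ref{prop:odd} gives
\[
\tr\Gamma^q\le\nu^q-\big(N-3CN^{2/3}\big)\Delta,
\]
which is at most $\nu^q$ once $N\ge(3C)^3$. \hfill$\square$

\begin{thebibliography}{99}
\bibitem{Bell} J. S. Bell, \emph{On a conjecture of C. N. Yang}, Phys. Lett. \textbf{2} (1962), 116.
\bibitem{CLR} E. A. Carlen, E. H. Lieb and R. Reuvers, \emph{Entropy and entanglement bounds for reduced density matrices of fermionic states}, Commun. Math. Phys. \textbf{344} (2016), 655--671.
\bibitem{Chr24} M. R. Christiansen, \emph{Hilbert-Schmidt estimates for fermionic 2-body operators}, Commun. Math. Phys. \textbf{405} (2024), 18.
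\bibitem{Chr25} M. R. Christiansen, \emph{A correlational bound for eigenvalues of fermionic 2-body operators}, arXiv:2505.21167.
\bibitem{Erdahl} R. M. Erdahl, \emph{Representability}, Int. J. Quantum Chem. \textbf{13} (1978), 697--718.
\bibitem{FGP} J. Fu, L. Gao and S.-J. Park, \emph{A solution to 2-copy distillability of Werner states}, arXiv:2607.21367.
\bibitem{FH} W. Fulton and J. Harris, \emph{Representation Theory: A First Course}, Springer, 1991.
\bibitem{Reuvers} R. Reuvers, \emph{A quantitative de Finetti theorem for fermion pairs}, arXiv:2612.22877.
\bibitem{Visconti} F. L. A. Visconti, \emph{Hilbert-Schmidt norm estimates for fermionic reduced density matrices}, arXiv:2504.03488.
\bibitem{Yang} C. N. Yang, \emph{Concept of off-diagonal long-range order and the quantum phases of liquid He and of superconductors}, Rev. Mod. Phys. \textbf{34} (1962), 694--704.
\end{thebibliography}

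\end{document}
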